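\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{A necessary and sufficient condition for the Kusuoka--Stroock gradient bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the diffusions with $C_b^\infty$ coefficients for which the sharp gradient bounds of Kusuoka and Stroock hold. The bounds hold in one $L^p$ space if and only if they hold in all of them, and this happens exactly when every Lie bracket is a combination of finitely many fixed brackets with bounded coefficients. This condition is strictly weaker than Kusuoka's UFG condition. It also characterises the pathwise bounds, with integrable constants, for the solution of the filtering equation. As a consequence we obtain a converse to the theorem of Rothschild and Stein: a transitive system of smooth vector fields whose sum of squares satisfies the maximal $L^2$ estimates must satisfy H\"ormander's condition.
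\end{abstract}

\section{Introduction}

The work of Kusuoka and Stroock \cite{KS2,KS3,K} describes precisely how a degenerate diffusion smooths a function in small time. Let $B$ be a $d$-dimensional Brownian motion, let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on $\R^N$, and consider
\begin{equation}\label{sde}
X_t^x=x+\int_0^tV_0(X_s^x)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s^x)\circ dB_s^i,\qquad P_t\varphi(x)=\E[\varphi(X_t^x)].
\end{equation}
We write $V_{[\alpha]}$ for the fields $V_1,\dots,V_d$ and their iterated brackets with $V_0,\dots,V_d$. The degree $\|\alpha\|$ is the number of fields in the bracket, with $V_0$ counted twice. The UFG condition asks that finitely many of the $V_{[\alpha]}$ generate all the others over $C_b^\infty$. Under this condition,
\begin{equation}\label{KS}
\big\|V_{[\alpha_1]}\cdots V_{[\alpha_j]}P_t\big(V_{[\alpha_{j+1}]}\cdots V_{[\alpha_m]}\varphi\big)\big\|_p\le C\,t^{-(\|\alpha_1\|+\dots+\|\alpha_m\|)/2}\|\varphi\|_p
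\end{equation}
for $\varphi\in C_0^\infty(\R^N)$, $t\in(0,1]$ and $p\in[1,\infty]$. These bounds underlie the error analysis of cubature on Wiener space \cite{LV}. They have been extended to semilinear equations by Crisan and Delarue \cite{CD}, to the filtering equation by Crisan, Litterer and Lyons \cite{CLL}, and to large times by Crisan and Ottobre \cite{CO}. Each of these papers starts from a version of the UFG condition.

In this paper we ask which vector fields actually satisfy (\ref{KS}). We prove that the answer is given by the UFG condition with \emph{bounded} coefficients in place of smooth ones. Necessity is the main point. It holds for each single value of $p$, and no finite type, constant rank or analyticity is assumed.

For qualitative smoothing there is no such converse. H\"ormander's condition is essentially necessary for hypoellipticity when the coefficients are analytic \cite{De}, but smooth operators can be hypoelliptic and degenerate to infinite order \cite{Fe,KS2}. Fefferman and Phong \cite{FP} characterised the operators that gain a fixed amount of Euclidean regularity. The bounds (\ref{KS}) assert no Euclidean gain, since they involve only fields that degenerate together with the operator. The same is true of the maximal estimates of Rothschild and Stein \cite{RS}, whose general theory \cite{AMY} takes a bracket condition as a hypothesis. The closest converse we know is due to ter Elst, Robinson and Sikora \cite{ERS}, who showed that second order bounds for \emph{large} times restrict the structure of a Lie group of polynomial growth. There finite generation is automatic.

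The reason for necessity can be seen with $V_1=\partial_x$ and $V_2=a(x)\partial_y$. If $a$ grows by an enormous factor over a short interval, then a function that oscillates in $y$ at a suitable frequency meets an absorbing wall in $x$. By Hopf's lemma the solution of the heat equation has a corner at the wall, and (\ref{KS}) forbids corners. In general we apply this idea to the singular values of the matrix of brackets, one at a time.

Several of our tools are classical. The barrier is of the kind used by Hopf and Bony \cite{Bo}. The use of determinants of brackets and of rescaled control balls comes from Nagel, Stein and Wainger \cite{NSW}; see also \cite{St,MM1}. Finite generation with merely bounded coefficients has been studied geometrically by Montanari and Morbidelli \cite{MM2}. Our proof of sufficiency adapts Kusuoka's integration by parts \cite{K}.

The remainder is arranged as follows. Section \ref{filter} introduces the filtering equation and a class of perturbed semigroups. Section \ref{main} states the main theorem and derives the converse to the Rothschild--Stein theorem. In Section \ref{reduce} we reduce the main theorem to two propositions. After some preliminary estimates in Section \ref{prelim}, we prove sufficiency in Section \ref{suff} and necessity in Section \ref{nec}. The appendix contains three examples which show that the theorem is sharp.

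\section{The non-linear filtering problem}\label{filter}

Let $h\in C_b^\infty(\R^N,\R^{d'})$, and let $Y$ be a $d'$-dimensional Brownian motion independent of $B$. Define
\[
\rho_t^Y(\varphi)(x)=\E\Big[\varphi(X_t^x)\exp\Big(\int_0^th(X_s^x)\cdot dY_s-\frac12\int_0^t|h(X_s^x)|^2ds\Big)\,\Big|\,Y\Big].
\]
This is the solution of the Zakai equation. After a change of measure, $\rho_t^Y(\varphi)/\rho_t^Y(1)$ is the conditional expectation of $\varphi(X_t^x)$ given observations of $h(X^x)$ in white noise; see \cite{BC}. Averaging over $Y$ gives
\begin{equation}\label{average}
\E[\rho_t^Y(\varphi)]=P_t\varphi .
\end{equation}

It is convenient to work with a larger class of operators. Let $q_0,\dots,q_d$ be functions on $[0,1]\times\R^N$ that are piecewise continuous in time and uniformly $C_b^\infty$ in space. Write $\|q_i\|_{(n)}$ for the supremum of the spatial derivatives of order at most $n$. We call
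\[
Q_t\varphi(x)=\E\Big[\varphi(X_t^x)\exp\Big(\sum_{i=1}^d\int_0^tq_i(s,X_s^x)\,dB_s^i+\int_0^t\Big(q_0-\frac12\sum_{i=1}^dq_i^2\Big)(s,X_s^x)\,ds\Big)\Big]
\]
a \emph{perturbed semigroup}. It is the solution operator associated with
\[
A+\sum_{i=1}^dq_iV_i+q_0,\qquad A=V_0+\frac12\sum_{i=1}^dV_i^2 .
\]
By the standard theory of stochastic flows \cite{Ku}, $Q_t$ preserves positivity and the Schwartz class, and is bounded on each Sobolev space $W^{n,p}$, uniformly in $t\le1$. The adjoint of a vector field is $V^*=-V-\dv V$, so the adjoint of the generator is
\[
-V_0+\frac12\sum_iV_i^2+\sum_i(\dv V_i-q_i)V_i+\Big(q_0+A^*1-\sum_i\dv(q_iV_i)\Big).
\]
Hence $Q_t^*$ is an operator of the same form for the fields $-V_0,V_1,\dots,V_d$, with the coefficients read backwards in time.

Let $Y^\delta$ be the piecewise linear interpolation of $Y$ with mesh $\delta\in\{1,\frac12,\frac13,\dots\}$, and let $R=Y-Y^\delta$. Integrating $\int h(X)\cdot dR$ by parts, as in Clark's robust representation \cite[Chapter 5]{BC}, gives
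\begin{equation}\label{robust}
\begin{gathered}
\rho_t^Y(\varphi)=Q_t\big(e^{R_t\cdot h}\varphi\big),\qquad q_i=-R_s\cdot V_ih,\\
q_0=\dot Y^\delta_s\cdot h-R_s\cdot Ah-\tfrac12|h|^2+\tfrac12\textstyle\sum_iq_i^2 .
\end{gathered}
\end{equation}
The right side does not depend on $\delta$, and it defines $\rho^Y$ for every continuous path $Y$ starting at $0$. We always use this version.

\section{The main theorem}\label{main}

Let $\A$ be the set of non-empty words $\alpha$ in the letters $0,\dots,d$ whose first letter is not $0$. Let $|\alpha|$ be the length of $\alpha$, let $\|\alpha\|$ be its length plus its number of zeros, and put $\A(\ell)=\{\alpha\in\A:\|\alpha\|\le\ell\}$. Set $V_{[i]}=V_i$ and $V_{[\alpha*i]}=[V_{[\alpha]},V_i]$. By the Jacobi identity, any bracket of two or more of the fields $V_0,\dots,V_d$ is a linear combination of fields $V_{[\alpha]}$, $\alpha\in\A$, with the same letters.

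\begin{definition}
The fields $V_0,\dots,V_d$ are \emph{boundedly finitely generated} (BFG) if there is an $\ell$ such that for every $\alpha\in\A$ there are bounded functions $u_{\alpha,\beta}$ with
\[
V_{[\alpha]}=\sum_{\beta\in\A(\ell)}u_{\alpha,\beta}V_{[\beta]}.
\]
\end{definition}

No continuity is required of the $u_{\alpha,\beta}$. The condition is equivalent to the pointwise matrix inequalities $V_{[\alpha]}V_{[\alpha]}^T\le C_\alpha\sum_{\beta\in\A(\ell)}V_{[\beta]}V_{[\beta]}^T$.

We say that a family of operators satisfies the \emph{gradient bounds in $L^p$} if (\ref{KS}) holds, with that family in place of $P_t$, for all $0\le j\le m$ and $\alpha_1,\dots,\alpha_m\in\A$. The constants may depend on these indices. The cases $j=m$ are the \emph{outer} bounds, and the cases $j=0$ are the \emph{inner} bounds.

\begin{theorem}\label{thm}
For $C_b^\infty$ vector fields $V_0,\dots,V_d$ on $\R^N$, the following are equivalent.
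\begin{enumerate}
\item[(a)] The fields are BFG.
\item[(b)] $P_t$ satisfies the gradient bounds in $L^p$ for every $p\in[1,\infty]$.
\item[(c)] $P_t$ satisfies the outer and inner bounds in $L^p$ for some $p\in[1,\infty]$.
\item[(d)] For every $h\in C_b^\infty$, every $p\in[1,\infty]$ and every continuous path $Y$, the operators $\rho_t^Y$ satisfy the gradient bounds in $L^p$. The constants $C(Y)$ are bounded on bounded sets of paths and have moments of all orders under Wiener measure.
\item[(e)] For some $h\in C_b^\infty$ and some $p\in[1,\infty]$, the operators $\rho_t^Y$ almost surely satisfy the outer and inner bounds in $L^p$, with integrable constants $C(Y)$.
\end{enumerate}
If $V_0=0$, the outer bounds alone suffice in (c) and (e).
\end{theorem}

\begin{remark}
The appendix shows that BFG is strictly weaker than UFG, that both kinds of bounds are needed when $V_0\ne0$, and that necessity fails if a loss $t^{-\eta}$ is allowed for every $\eta>0$. The implication (a)$\Rightarrow$(d) extends the main theorem of \cite{CLL}, and removes the compact support of $h$ assumed there for $p<\infty$. We do not prove the converse for constants $C(Y)$ that are only almost surely finite.
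\end{remark}

The case $p=2$ has a consequence that makes no reference to probability. Its proof uses the two propositions stated in the next section.

\begin{corollary}[Converse to the Rothschild--Stein theorem]\label{cor}
Let $V_0=0$ and $L=\sum_{i=1}^dV_i^*V_i$. The maximal estimates
\begin{equation}\label{RS}
\|V_{i_1}\cdots V_{i_{2n}}u\|_2\le C_n\big(\|L^nu\|_2+\|u\|_2\big),\qquad u\in C_0^\infty(\R^N),
\end{equation}
hold for all $n$ and all $i_1,\dots,i_{2n}$ if and only if the fields are BFG. If they hold, and any two points can be joined by a chain of integral curves of the fields $\pm V_i$, then H\"ormander's condition holds at every point.
\end{corollary}

\begin{proof}
The self-adjoint semigroup $Q_t=e^{-tL/2}$ is the perturbed semigroup with $q_i=\frac12\dv V_i$ and $q_0=0$. If (\ref{RS}) holds, it extends to Schwartz functions, and the spectral theorem gives the outer $L^2$ bounds for products of an even number of fields $V_i$. The odd case follows from $\|V_iw\|_2^2=(V_i^*V_iw,w)$. Proposition \ref{B} now gives BFG.

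Conversely, assume BFG. Write $u=\sum_{j\ge0}u_j$, using the spectral projections of $L$ on $[0,1]$ and on the intervals $(4^{j-1},4^j]$. Then $u_j=Q_{4^{-j}}w_j$ with $\|w_j\|_2\le2\|u_j\|_2$. Let $\D=V_{i_1}\cdots V_{i_{2n}}$. For $j\le k$, Proposition \ref{A} gives
\[
|(\D u_j,\D u_k)|=|(\D^*\D u_j,u_k)|\le C\,4^{-n(k-j)}\cdot4^{nj}\|u_j\|_2\cdot4^{nk}\|u_k\|_2 .
\]
Summing over $j$ and $k$ proves (\ref{RS}).

Finally, let a covector $\xi$ annihilate $V_{[\beta]}(x)$ for all $\beta\in\A(\ell)$. Let $\Psi_t$ be a flow that follows the fields $\pm V_i$ in succession. By BFG, the functions $\xi(\Psi_t^*V_{[\beta]}(x))$ solve a linear differential system with bounded coefficients and zero initial data, so they vanish. By Sussmann's orbit theorem \cite{Su}, the vectors $\Psi_t^*V_i(x)$ span the tangent space of the orbit of $x$. The orbit is $\R^N$, so $\xi=0$.
\end{proof}

\section{Proof of the main theorem}\label{reduce}

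The theorem rests on the following two results, which are proved in Sections \ref{suff} and \ref{nec}.

\begin{proposition}\label{A}
If the fields are BFG, then every perturbed semigroup satisfies the gradient bounds in $L^p$ for all $p\in[1,\infty]$. Each constant is at most
\[
\exp\Big(C\Big(1+\|q_0\|_{(n)}+\sum_{i=1}^d\|q_i\|_{(n)}^2\Big)\Big),
\]
where $C$ and $n$ do not depend on $q_0,\dots,q_d$.
\end{proposition}

\begin{proposition}\label{B}
Let $q_0,\dots,q_d$ be independent of time, and suppose that $Q_t$ satisfies the outer bounds for some $p\in[1,\infty]$. If $V_0\neq0$, suppose also that $Q_t^*$ satisfies the outer bounds for some, possibly different, exponent. Then the fields are BFG.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Assume (a). We apply Proposition \ref{A} to (\ref{robust}), and move the factor $e^{R_t\cdot h}$ through the inner derivatives by the Leibniz rule. This gives the gradient bounds for $\rho_t^Y$ with
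\[
C(Y)=\inf_\delta\exp\Big(C\big(1+\delta^{-1}\|Y\|_\infty+\|Y-Y^\delta\|_\infty^2\big)\Big).
\]
Under Wiener measure, $Y-Y^\delta$ consists of $1/\delta$ Brownian bridges of duration $\delta$. Any given moment of the exponential is therefore finite when $\delta$ is small enough. This proves (d).

Statement (d) implies (e), and it implies (b) on taking $h=0$. Clearly (b) implies (c). Statement (e) implies (c) by (\ref{average}), after pairing with a test function.

Assume (c). By duality, the inner bounds for $P_t$ in $L^p$ bound products of the $V_{[\alpha]}^*$ applied to $P_t^*$ in $L^{p'}$. Since $V=-V^*-\dv V$, they imply the outer bounds for $P_t^*$ in $L^{p'}$. Proposition \ref{B} gives (a). When $V_0=0$ it does so without the inner bounds.
\end{proof}

\section{A regularised metric and some preliminary estimates}\label{prelim}

Let $0<\eps\le1$. A \emph{frame} is a finite family $(E_a)$ of $C_b^\infty$ vector fields that includes $\eps\partial_1,\dots,\eps\partial_N$. It defines a complete Riemannian metric by
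\[
g=\sum_aE_aE_a^T,\qquad\langle U,U'\rangle=U^Tg^{-1}U',\qquad|U|_g^2=\langle U,U\rangle .
\]
Although the fields $E_a$ may be linearly dependent, we have
\begin{equation}\label{parseval}
U=\sum_a\langle U,E_a\rangle E_a,\qquad|U|_g^2=\sum_a\langle U,E_a\rangle^2,\qquad\Big|\sum_a\lambda_aE_a\Big|_g\le|\lambda| .
\end{equation}
In particular $|U|_g\le|U|/\eps$. The next lemma turns bounds on brackets into bounds on the derivatives of their coefficients.

\begin{lemma}\label{lie}
For smooth vector fields $Z,U,U'$,
\begin{align*}
Z\langle U,U'\rangle&=\langle[Z,U],U'\rangle+\langle U,[Z,U']\rangle\\
&\quad-\sum_a\Big(\langle U,[Z,E_a]\rangle\langle E_a,U'\rangle+\langle U,E_a\rangle\langle[Z,E_a],U'\rangle\Big),\\
Z\log\det g&=2\dv Z+2\sum_a\langle[Z,E_a],E_a\rangle .
\end{align*}
\end{lemma}

\begin{proof}
The Lie derivative of the tensor $g$ is
\[
\mathcal L_Zg=Zg-(DZ)g-g(DZ)^T=\sum_a\big([Z,E_a]E_a^T+E_a[Z,E_a]^T\big).
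\]
The first identity follows from $\mathcal L_Z(g^{-1})=-g^{-1}(\mathcal L_Zg)g^{-1}$. The second follows on taking the trace of $g^{-1}\mathcal L_Zg$.
\end{proof}

We also need a Sobolev inequality that assumes nothing about brackets.

\begin{lemma}\label{sobolev}
Let $F_1,\dots,F_M$ be smooth vector fields with Lipschitz constants at most $\Lambda$. There is a constant $C=C(N,M,\Lambda)$ such that, for all smooth $u$ and all $y$,
\[
|u(y)|^2\det\Big(\sum_aF_a(y)F_a(y)^T\Big)^{1/2}\le C\sum_{j=0}^N\ \sum_{a_1,\dots,a_j}\|F_{a_1}\cdots F_{a_j}u\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of the matrix with columns $F_a(y)$. We may assume $\sigma_N>0$. There are an orthonormal basis $(e_j)$ and combinations $U_j$ of the $F_a$, with constant coefficient vectors of length one, such that $U_j(y)=\sigma_je_j$. For $s\in[-\eta,\eta]^N$ put
\[
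y_j=e^{s_jU_j}\circ\dots\circ e^{s_NU_N}(y),\qquad\Theta(s)=y_1 .
\]
The shortest fields are used first, so Gronwall's lemma gives $|y_j-y|\le C\eta\sigma_j$. Therefore
\[
\partial_{s_j}\Theta=(I+O(\eta))\,U_j(y_j)=\sigma_j\big(e_j+O(\eta)\big).
\]
As a function of $\sum_j\sigma_js_je_j$, the map $\Theta$ thus has derivative $I+O(\eta)$ on a convex set. For a small fixed $\eta$ it is injective, and its Jacobian in $s$ is at least $\frac12\sigma_1\cdots\sigma_N$ in absolute value.

Now apply the one-dimensional inequality
\[
|f(z)|\le C\int_{-\eta}^\eta(|f|+|U_jf|)(e^{sU_j}z)\,ds
\]
for $j=N,N-1,\dots,1$ in turn. It bounds $|u(y)|$ by a sum of integrals $\int|U_{j_1}\cdots U_{j_i}u|(\Theta(s))\,ds$. The Cauchy--Schwarz inequality and a change of variables finish the proof.
\end{proof}

\section{Proof of Proposition \ref{A}: integration by parts with bounded coefficients}\label{suff}

Fix $t\in(0,1]$, and put $W_0=tV_0$ and $W_{[\alpha]}=t^{\|\alpha\|/2}V_{[\alpha]}$. By Brownian scaling it suffices to prove the bounds at time $1$ for the fields $W_i$, with constants independent of $t$. In this section $X$ is the diffusion driven by the $W_i$, and $J$ is its Jacobian. We use the frame formed by the $W_{[\beta]}$, $\beta\in\A(\ell)$, and the $\eps\partial_j$. All bounds are uniform in $x$, $t$ and $\eps$.

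\medskip\noindent\emph{Structure functions.}
By BFG, each $W_{[\alpha]}$ has bounded $g$-norm, since for $\|\alpha\|>\ell$ the scaling only decreases the coefficients. An iterated bracket that involves some $\eps\partial_j$ is $\eps$ times a bounded field, so it too has bounded $g$-norm. Let $\mathcal R$ be the algebra of functions that are bounded together with all their derivatives along $W_0$ and the frame. By Lemma \ref{lie} and induction, the inner products of all these fields belong to $\mathcal R$. Hence each $W_{[\alpha]}$ is a combination of the $E_a$ with coefficients in $\mathcal R$, and
\[
[W_i,E_a]=\sum_bc^i_{ab}E_b,\qquad c^i_{ab}\in\mathcal R,\quad0\le i\le d .
\]
When $E_a=W_{[\beta]}$ and $\beta*i\in\A(\ell)$, we choose the constant coefficients given by $[W_i,W_{[\beta]}]=-W_{[\beta*i]}$.

Put $B^0_s=s$, and let $d\Gamma_s=\sum_{i=0}^dc^i(X_s)\Gamma_s\circ dB_s^i$ with $\Gamma_0=I$. The vectors $J_s^{-1}E_a(X_s)$ solve the same linear equation, so they equal $\sum_b\Gamma_{ab}(s)E_b(x)$. Writing $D$ for the Malliavin derivative, we obtain, for $\tau\le s$,
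\begin{equation}\label{chain}
(E_af)(X_s)=\sum_b\Gamma_{ab}(s)\,E_b(f\circ X_s),\qquad D^i_\tau(f\circ X_s)=\sum_b\Gamma_{ib}(\tau)\,E_b(f\circ X_s).
\end{equation}

Let $\K$ be the algebra of random fields $\Phi(x)$ such that every $E_{a_1}\cdots E_{a_n}\Phi$ is bounded in every Malliavin--Sobolev norm. We claim that the entries of $\Gamma_s^{\pm1}$, and $f(X_s)$ for $f\in\mathcal R$, belong to $\K$ uniformly in $s\le1$. The derivatives exist because the $c^i$ are $C_b^\infty$ for fixed $\eps$. The bounds follow by induction on their total order $n$. By (\ref{chain}), a derivative of order $n$ of $f(X_s)$ is a polynomial in functions from $\mathcal R$ evaluated at $X_s$ and in derivatives of $\Gamma^{\pm1}$ of order less than $n$. A derivative of order $n$ of $\Gamma^{\pm1}$ solves a linear It\^o equation with bounded coefficients, whose forcing terms are then already controlled. This proves the claim. The entries of $J_1$ belong to $\K$ by the usual estimates for flows.

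\medskip\noindent\emph{Non-degeneracy.}
Put $M_{ab}=\sum_{i=1}^d\int_0^1\Gamma_{ia}\Gamma_{ib}\,ds$, and let $M'$ be the block of $M$ indexed by $\A(\ell)$. For a word $\gamma$ in $0,\dots,d$, possibly empty, let $B^\gamma$ be the iterated Stratonovich integral, with the first letter outermost. Iterating the equation for $\Gamma$ gives, for a unit vector $\xi$,
\[
\sum_{\beta\in\A(\ell)}\Gamma_{i\beta}(s)\xi_\beta=\sum_{\|\gamma\|<\ell}(-1)^{|\gamma|}\xi_{i*\gamma}B_s^\gamma+\zeta_i(s)\cdot\xi,\qquad\|\zeta_i(s)\|_{L^n}\le C_ns^{\ell/2}.
\]
We use the following fact from \cite[Appendix]{KS2} and \cite{K}: the random variable
\[
\lambda=\inf_{|z|=1}\int_0^1\Big(\sum_{\|\gamma\|<\ell}z_\gamma B_s^\gamma\Big)^2ds
\]
has negative moments of all orders. On restricting the integral defining $M'$ to $[0,\tau]$ and scaling, we find that the least eigenvalue of $M'$ is at least
\[
\tfrac12\tau^\ell\lambda_\tau-\sum_i\int_0^\tau|\zeta_i|^2ds,
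\]
where $\lambda_\tau$ has the law of $\lambda$. The probability that this is less than $\tau^{\ell+1/2}$ is $O(\tau^n)$ for every $n$. So the entries of $(M')^{-1}$ belong to $\K$.

\medskip\noindent\emph{Integration by parts.}
Write $P^\Phi\varphi=\E[\Phi\,\varphi(X_1)]$. Call an operator \emph{negligible} if it is a finite sum of operators $P^\Phi\D$, where $\Phi\in\K$ and $\D$ is a product of frame fields containing some $\eps\partial_j$. On a fixed test function such an operator is $O(\eps)$. By (\ref{chain}), it remains negligible when composed on either side with a field $W_{[\alpha]}$.

Let $k_\beta=(\Gamma_{i\beta})_{i=1}^d\in L^2([0,1],\R^d)$. By (\ref{chain}),
\[
\big(D(\varphi\circ X_1),k_\beta\big)=\sum_{\beta'}M'_{\beta\beta'}W_{[\beta']}(\varphi\circ X_1)+\sum_jM_{\beta j}\,\eps\partial_j(\varphi\circ X_1),
\]
where the last sum runs over the frame fields $\eps\partial_j$. The chain rule shows that this sum contributes negligible terms. We solve for $W_{[\beta]}(\varphi\circ X_1)$ and use the adjoint $D^*$. Up to negligible terms, this gives
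\[
\E\big[\Phi\,W_{[\beta]}(\varphi\circ X_1)\big]=\E\Big[\varphi(X_1)\,D^*\Big(\Phi\sum_{\beta'}(M')^{-1}_{\beta\beta'}k_{\beta'}\Big)\Big].
\]
The new weight belongs to $\K$. Together with (\ref{chain}), this shows that $W_{[\alpha]}P^\Phi$ and $P^\Phi W_{[\alpha]}$ both have the form $P^{\Phi'}$ plus a negligible operator. Here $\Phi'\in\K$ depends linearly and continuously on $\Phi$.

We start from the exponential weight in the definition of $Q_t$, whose seminorms in $\K$ satisfy the bound stated in the proposition. We remove the derivatives one at a time and then let $\eps\to0$. This proves the case $p=\infty$. The fields $-V_0,V_1,\dots,V_d$ are also BFG, so the same bounds hold for $Q_t^*$. Duality gives the case $p=1$, and interpolation gives the rest.\ \rule{0.5em}{0.5em}

\section{Proof of Proposition \ref{B}: finite generation via a boundary point argument}\label{nec}

\subsection{The induction and a change of scale}

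It is enough to prove the version of BFG in which $V_0$ is allowed among the generators. This is clear if $V_0=0$. Otherwise we add a coordinate $\tau$ and replace $V_0$ by $V_0+\partial_\tau$. The brackets do not change, and $Q_t$ and $Q_t^*$ are merely composed with translations in $\tau$, so the hypotheses persist. In any expression for a bracket, the coefficient of $V_0+\partial_\tau$ must then vanish.

From now on, therefore, indices range over $\A\cup\{0\}$. Put
\[
G_m=\sum_{|\alpha|\le m}V_{[\alpha]}V_{[\alpha]}^T,\qquad(\omega_j^m)^2=\sum_{|\alpha_1|,\dots,|\alpha_j|\le m}|V_{[\alpha_1]}\wedge\dots\wedge V_{[\alpha_j]}|^2,\qquad\omega_0^m=1 .
\]
Let $\sigma_1^m\ge\dots\ge\sigma_N^m$ be the square roots of the eigenvalues of $G_m$. They increase with $m$. By the Cauchy--Binet formula, $\omega_j^m$ is comparable to $\sigma_1^m\cdots\sigma_j^m$. We prove the following statement by induction on $k$.

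\medskip
$(H_k)$\quad There is an $\ell_0$ such that $\sigma_j^m\le C_m\sigma_j^{\ell_0}$ on $\R^N$, for all $m$ and all $j\le k$.
\medskip

\noindent Because of the monotonicity in $m$, replacing $\sigma$ by $\omega$ gives an equivalent statement. We shall also use the elementary fact that, for symmetric matrices,
\begin{equation}\label{det}
0<g\le g'\ \text{ and }\ \det g'\le C\det g\qquad\Longrightarrow\qquad g'\le Cg .
\end{equation}
Applying it to $\eps^2I+G_{\ell_0}$ and $\eps^2I+G_m$, and letting $\eps\to0$, we see that $(H_N)$ proves the proposition. The statement $(H_0)$ is empty. We assume $(H_k)$ for some $k<N$ and prove $(H_{k+1})$.

Put $\ell=2N\ell_0$. For $\nu\in(0,1]$ and $0<r\le\nu^{\ell+1}$, set
\[
W_0=r^2V_0,\qquad W_i=\nu^{-1}rV_i\quad(1\le i\le d).
\]
The generator of $Q_{r^2t}$ is
\begin{equation}\label{generator}
W_0+\frac{\nu^2}2\sum_iW_i^2+r\nu\sum_iq_iW_i+r^2q_0 ,
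\end{equation}
and that of $Q_{r^2t}^*$ has the same form with $-W_0$. The parameter $\nu$ will serve to make the noise small. Constants denoted by $C$ do not depend on $\nu$, $r$, $\eps$ or the point considered. Until further notice, $G_m$, $\sigma_j^m$ and $\omega_j^m$ are formed from the $W_{[\alpha]}$.

We have $W_{[\alpha]}=s_\alpha V_{[\alpha]}$ with $r^{2|\alpha|}\le s_\alpha\le(r/\nu)^{|\alpha|}\le1$. A wedge product that contains a bracket of length greater than $\ell$ is thus multiplied by at most $(r/\nu)^{\ell+1}\le r^\ell$. A wedge product of at most $N$ brackets of length at most $\ell_0$ is multiplied by at least $r^\ell$. So $(H_k)$ gives
\begin{equation}\label{Hk}
\omega_j^m\le C_m\omega_j^\ell,\qquad\sigma_j^m\le C_m\sigma_j^\ell\qquad(j\le k).
\end{equation}

Let $d_0\in[0,\infty]$ be the control distance of the fields $W_{[\beta]}$, $|\beta|\le\ell$. It is the infimum of $\int|z|\,dt$ over connecting paths $\dot y=\sum z_\beta W_{[\beta]}(y)$. The Lie derivative of a wedge product of brackets is a sum of wedge products of brackets. Hence (\ref{Hk}) gives $|W_{[\beta]}(\omega_j^\ell)^2|\le C(\omega_j^\ell)^2$ for $j\le k$. By Gronwall's lemma, and taking quotients of consecutive $\omega_j^\ell$,
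\begin{equation}\label{harnack}
\sigma_j^\ell(y)\le Ce^{Cd_0(x,y)}\sigma_j^\ell(x)\qquad(j\le k,\ d_0(x,y)<\infty).
\end{equation}
The quantity we need to control is the next singular value,
\[
\theta=\sigma_{k+1}^{3\ell}.
\]

Put $T_0=W_0$ and $T_i=W_0+W_i$ for $i\ge1$. A \emph{polygon with $j$ sides} is a map
\[
\Psi=e^{\tau_jT_{i_j}}\circ\dots\circ e^{\tau_1T_{i_1}},\qquad|\tau_1|,\dots,|\tau_j|\le1 .
\]
Its \emph{trajectory} from $y$ is the corresponding path from $y$ to $\Psi(y)$. All our polygons have at most $n$ sides, where $n=n(d,\ell)$ is fixed in Lemma \ref{chow}.

We restrict to $r\le r_0(\nu)$, with $r_0(\nu)\le\min(\nu^{\ell+1},\frac12)$ so small that
\begin{itemize}
\item $\theta\le1$, and $\theta$ is Lipschitz with constant $\frac14$;
\item every flow of $\dot y=\sum z_\beta W_{[\beta]}(y)$ with $\int|z|\,dt\le2n+4$ is Lipschitz with constant $2$.
\end{itemize}
These Lipschitz constants are Euclidean. The choice is possible because singular values are Lipschitz functions of a matrix, and $s_\alpha\to0$ as $r\to0$.

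\subsection{Geometry where $\theta$ is small}

We use the frame formed by the $W_{[\beta]}$, $|\beta|\le\ell$, and the $\eps\partial_j$, so that $g=\eps^2I+G_\ell$. Its Riemannian distance $d_\eps$ is the control distance of the frame, and $d_\eps\le d_0$. Write $B_\eps$ and $B_0$ for the open balls. Deleting the controls of the fields $\eps\partial_j$ from a geodesic shows the following.
\begin{equation}\label{thicken}
\text{If }d_\eps(x,y)\le1,\text{ there is a }y'\text{ with }d_0(x,y')\le d_\eps(x,y)\text{ and }|y-y'|\le2\eps .
\end{equation}
Along the trajectories of a polygon from $y$ and from $y'$, the values of $\theta$ then differ by at most $\eps$.

Call a point \emph{$\eps$-regular} if $\theta\le2\eps$ there. At such a point, (\ref{Hk}) gives $\sigma_j^{3\ell}\le C(\sigma_j^\ell+\eps)$ for \emph{all} $j$, and so $G_{3\ell}\le Cg$ by (\ref{det}). Thus all brackets of at most three frame fields have bounded $g$-norm. By Lemma \ref{lie}, the functions $\langle E_a,E_b\rangle$ and $\langle[E_a,E_b],E_e\rangle$ are bounded at that point, and so are their first derivatives along the frame. By Koszul's formula, $\langle\nabla_{E_a}E_b,E_e\rangle$ is a polynomial in these functions. In view of (\ref{parseval}), the covariant derivatives $\nabla E_a$ and the curvature tensor are therefore bounded at $\eps$-regular points. So is the gradient of $\log\det g$.

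\begin{lemma}\label{geometry}
There is a $\delta_0\in(0,1]$, independent of $\nu,r,\eps,x$, with the following properties.
\begin{enumerate}
\item[(i)] Suppose that $\delta\le\delta_0$ and that $B_\eps(x,\delta)$ is $\eps$-regular. Then $\exp_x$ is a local diffeomorphism from the ball $\{|w|<\delta\}$ of the tangent space onto $B_\eps(x,\delta)$. In the pulled back metric, the gradient and Hessian of $|w|^2$ are bounded by $C$. The Lebesgue measure of $B_\eps(x,\delta)$ is at most $C\det g(x)^{1/2}$.
\item[(ii)] Suppose that the trajectory of a polygon $\Psi$ from $y$ is $\eps$-regular. Then $d\Psi(y)$ and its inverse have $g$-norm at most $C$. The fields $\Psi^*E_a$ and their covariant derivatives are bounded by $C$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the curvature bound by the Rauch and Hessian comparison theorems \cite{Pe}. For its last assertion, note that Lebesgue measure is $\det g^{1/2}$ times Riemannian volume.

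For (ii), let $\Psi_t$ run along the polygon with velocity $Z_t$, and put $c^t_{ab}=\langle[Z_t,E_a],E_b\rangle$. Then $\Psi_t^*E_a=\sum_b\Gamma_{ab}E_b$, where $\partial_t\Gamma=(c^t\circ\Psi_t)\Gamma$ and $\Gamma_0=I$. Hence $\Gamma^{\pm1}$ is bounded at $y$, and so is
\[
E_a(c^t\circ\Psi_t)=\sum_b(\Gamma^{-1})_{ab}\,(E_bc^t)\circ\Psi_t .
\]
Differentiating the equation for $\Gamma$ now shows that $E_a\Gamma$ is bounded at $y$.
\end{proof}

The next lemma is a quantitative form of Chow's theorem which uses regularity only along polygons.

\begin{lemma}\label{chow}
There is an $n=n(d,\ell)$ such that the following holds, after decreasing $\delta_0$. If $\theta\le\eps$ on the trajectories from $x$ of all polygons with at most $n$ sides, then $\theta\le2\eps$ on $B_0(x,\delta_0)$.
\end{lemma}

\begin{proof}
Consider the free nilpotent Lie algebra of step $\ell$ on generators $z_0,\dots,z_d$. By Chow's theorem in the form given in \cite{Su}, some map
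\[
\tau\mapsto\exp(\tau_1z_{i_1})\cdots\exp(\tau_nz_{i_n})
\]
into its group is a submersion at some point $\tau^0$. We append the same factors in reverse order, with opposite times, and relabel. Then the polygon $\Psi_{s\tau^0}$ with these sides is the identity for every small $s$. The elements
\[
\pi_j(\tau)=e^{\tau_1\operatorname{ad}z_{i_1}}\cdots e^{\tau_{j-1}\operatorname{ad}z_{i_{j-1}}}z_{i_j}
\]
span the Lie algebra for all $\tau$ in a closed ball $\mathcal U$ about $\tau^0$. By dilation, for $s\le1$ any fixed element is a combination of the $\pi_j(s\tau)$ with coefficients $O(s^{1-\ell})$.

Define $F(\tau,v)=\Psi_{s\tau}(x+\eps v)$ for $\tau\in\mathcal U$ and $|v|\le1$. All the trajectories involved are $\eps$-regular. At $y=x+\eps v$, Taylor's formula and Lemma \ref{geometry}(ii) give
\[
(d\Psi_{s\tau})^{-1}\partial_{\tau_j}F=s\big(\pi_j(s\tau)+O(s^\ell)\big),\qquad(d\Psi_{s\tau})^{-1}\partial_{v_j}F=\eps\partial_j .
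\]
Here $T_i$ is substituted for $z_i$ in $\pi_j$, and the error is measured in the $g$-norm. Indeed, the remainder terms are brackets of length $\ell+1$, pulled back along initial parts of the trajectory.

Consequently each $E_a(y)$ lies within $O(s)$ of the image under $(d\Psi_{s\tau})^{-1}dF$ of a vector of size $O(s^{-\ell})$. Fix $s$ small. By (\ref{parseval}) and a geometric series, $dF$ has a right inverse of norm at most $C$ at every point. Lifting geodesics from $F(\tau^0,0)=x$ shows that the image of $F$ contains $B_\eps(x,\delta_0)$, for a suitable $\delta_0$. This image is $\eps$-regular, and $B_0(x,\delta_0)\subset B_\eps(x,\delta_0)$.
\end{proof}

\subsection{Propagation of smallness}

This is the only place where the gradient bounds are used.

\begin{lemma}\label{propagate}
For each $\delta\le\delta_0$ there is a $\nu(\delta)>0$ such that, for $\nu\le\nu(\delta)$, the following holds. Let $\Psi$ be a polygon with fewer than $n$ sides, possibly the identity. Suppose that $\theta\le\eps_0$ on its trajectories from $B_0(x,\delta)$. Then
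\begin{enumerate}
\item[(i)] $\sigma_{k+1}^m(x)\le K_m\eps_0$ for every $m$;
\item[(ii)] $\theta(e^{tT}\Psi y)\le K\eps_0$ for $y\in B_0(x,\delta/8)$, $t\in[0,1]$ and $T\in\{\pm T_0,\dots,\pm T_d\}$.
\end{enumerate}
The constants may depend on $\delta$ and $\nu$, but not on $r$, $\eps_0$, $x$ or $\Psi$.
\end{lemma}

\begin{proof}
Constants denoted by $K$ or $c_i$ have the dependence just described. We may assume $0<\eps_0\le1$. Put $\Psi_t=e^{tT}\circ\Psi$ and $\kappa=\delta^2/64$. Let $\mu(R)$ be the least number that is at least $\eps_0$ and satisfies
\[
\theta(\Psi_ty)\le\mu(R)\qquad\text{whenever }t\in[0,1]\text{ and }d_0(x,y)^2+\kappa t<R .
\]
Then $\mu(0)=\eps_0$, and (ii) follows from a bound on $\mu(\delta^2/32)$. It therefore suffices to find a constant $\eta\in(0,1)$ such that
\begin{equation}\label{sweep}
\mu(R+\kappa\eta/2)\le K\mu(R)\qquad(0\le R\le\delta^2/32).
\end{equation}

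Fix $R$, and put $\eps=\mu(R)$ and $v=\det g(x)^{1/2}$. By (\ref{thicken}), the trajectory of $\Psi$ from any $y\in B_\eps(x,\delta)$ is $\eps$-regular. If $t\le1$ and $d_\eps(x,y)^2+\kappa t<R$, so is the trajectory of $\Psi_t$ from $y$.

Let $S_t=Q_{r^2t}$ if $T=-T_i$ or $V_0=0$, and let $S_t=Q_{r^2t}^*$ otherwise. By (\ref{generator}), the generator of $S_t$ has the form
\[
\G=-T+\frac{\nu^2}2\sum_{i=1}^dW_i^2+\sum_{i=1}^db_iW_i+b_0,
\]
with $b_0,\dots,b_d$ uniformly bounded in $C_b^\infty$.

Choose $f\in C_0^\infty$ with $0\le f\le1$, equal to $1$ on $\Psi(B_\eps(x,\delta/2))$ and supported in $\Psi(B_\eps(x,\delta))$, such that $|(\eps\partial)^If|\le K_I$ for every multi-index $I$. This can be done by Euclidean mollification, because $\Psi^{-1}$ is $2$-Lipschitz and $d_\eps(y,y')\le|y-y'|/\eps$. By Lemma \ref{geometry}(i), the support of $f$ has measure at most $Cv$.

\medskip\noindent\emph{Step 1: a positive solution.}
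Pull $\G$ back to the ball $\{|w|\le\delta/2\}$ by $\Psi\circ\exp_x$. By Lemma \ref{geometry}, $(\G-b_0)|w|^2\le C$. The weak maximum principle therefore gives
\[
e^{s\|b_0\|_\infty}(S_sf)(\Psi\exp_xw)\ge\delta^2/4-|w|^2-Cs .
\]
Hence $S_sf\ge c_1>0$ on $\Psi(B_\eps(x,\delta/4))$ for $s\le s_0$, where $s_0=s_0(\delta)\in(0,1]$. Fix $\chi\in C_0^\infty(0,s_0)$ with $\chi\ge0$ and $\int\chi=1$, and define
\[
u(t)=\int\chi(s)\,S_{t+s}f\,ds,\qquad0\le t\le2 .
\]
Then $\partial_tu=\G u$ and $u\ge0$. Moreover $u(0)\ge c_1$ on $\Psi(B_\eps(x,\delta/4))$.

\medskip\noindent\emph{Step 2: upper bounds.}
Let $\D'$ be a product of the fields $W_0,\dots,W_d$. Move the factors $W_0$ to the right, one at a time, and express each of them through $\G$ and $W_1,\dots,W_d$. This writes $\D'$ as a sum of operators $\phi\,W_{[\alpha_1]}\cdots W_{[\alpha_j]}\G^i$, with $\alpha_1,\dots,\alpha_j\in\A$ and $\phi$ bounded. Also
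\[
\G^iu(t)=(-1)^i\int\chi^{(i)}(s)\,S_{t+s}f\,ds .
\]
Let $p$ be the exponent for which $S_t$ satisfies the outer bounds. Because the powers of time in those bounds are sharp, the powers of $r$ cancel, and we get $\|\D'u(t)\|_p\le Kv^{1/p}$. Boundedness of $S_t$ on Sobolev spaces gives $\|(\eps\partial)^Iu(t)\|_{p'}\le Kv^{1/p'}$.

Now let $\D$ be a product of fields $W_i$ and $\eps\partial_j$. Each $[W_i,\eps\partial_j]$ is a combination of $\eps\partial_1,\dots,\eps\partial_N$ with $C_b^\infty$ coefficients. So $\D^*\D$ is a sum of operators $(\eps\partial)^I\phi\,\D'$, and H\"older's inequality gives
\[
\|\D u(t)\|_2^2=(u(t),\D^*\D u(t))\le Kv .
\]
By Lemma \ref{sobolev}, for every $m$ and every point $z$,
\begin{equation}\label{point}
|\D u(t,z)|^2\le K_{m,\D}\,v\,\det\big(\eps^2I+G_m(z)\big)^{-1/2}.
\end{equation}

To prove (i), take $\Psi$ to be the identity and $R=0$, so that $\eps=\eps_0$. Since $u(0,x)\ge c_1$, (\ref{point}) and (\ref{det}) give $G_m(x)\le K_mg(x)$ for $m\ge\ell$. Comparing the $(k+1)$st eigenvalues proves (i).

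We return to general $\Psi$ and $R$. Since $\theta(x)\le\eps$, we have
\[
v\le C\eps^{N-k}\prod_{j\le k}\big(\eps+\sigma_j^\ell(x)\big).
\]
We combine this with (\ref{harnack}) and with (\ref{point}) for $m=3\ell$, and obtain
\begin{equation}\label{upper}
|\D u(t,z)|^2\le K_\D\,\frac{\eps}{\eps+\theta(z)}\qquad\text{whenever }d_0(x,z)\le2n+4 .
\end{equation}
The point $z$ need not be regular here.

\medskip\noindent\emph{Step 3: a linear lower bound.}
Let $\psi(t,w)=|w|^2+\kappa t$ and $\Omega=\{0\le t\le1,\ \psi<R\}$. The function $\tilde u(t,w)=u(t,\Psi_t\exp_xw)$ satisfies
\[
\partial_t\tilde u=\tilde L\tilde u+\tilde b_0\tilde u,\qquad\tilde L=\frac{\nu^2}2\sum_i\tilde W_i^2+\sum_i\tilde b_i\tilde W_i,
\]
where the tildes on the coefficients denote pull-back by $\Psi_t\circ\exp_x$. By Lemma \ref{geometry}, $\sum_i|\tilde W_i^2\psi|\le C$ on $\Omega$. Completing the square, we get
\begin{align*}
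e^{\lambda\psi}(\partial_t-\tilde L)e^{-\lambda\psi}
&=-\lambda\kappa+\sum_i\Big(\frac{\lambda\nu^2}2\tilde W_i^2\psi-\frac{\lambda^2\nu^2}2(\tilde W_i\psi)^2+\lambda\tilde b_i\tilde W_i\psi\Big)\\
&\le-\lambda\kappa+C\lambda\nu^2+C\nu^{-2}.
\end{align*}
Choose $\nu(\delta)$ so that $C\nu(\delta)^2\le\kappa/2$. Then choose $\lambda=\lambda(\delta,\nu)$ so that the right side is negative. The weak maximum principle gives
\[
e^{t\|b_0\|_\infty}\tilde u\ge c_1\big(e^{-\lambda\psi}-e^{-\lambda R}\big)\quad\text{on }\Omega .
\]
Hence, for some $c_2>0$,
\begin{equation}\label{lower}
\tilde u\ge c_2(R-\psi)\quad\text{on }\Omega .
\end{equation}

\noindent\emph{Step 4: crossing the boundary.}
Let $t\in[0,1]$ and $d_0(x,y)^2+\kappa t<R+\kappa\eta/2$. Then $y=\exp_xw$ for some $w$ with $|w|\le d_0(x,y)<\delta/4$. Consider the non-negative function $U(s)=u(s,\Psi_sy)$ on $[0,2]$. We have $U(0)\ge c_1$, and (\ref{upper}) gives $|U'|+|U''|\le K$.

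If $t\le\eta$, then $U(t)\ge c_1-K\eta$. If $t>\eta$, then $\psi(t-\eta,w)<R-\kappa\eta/2$, and (\ref{lower}) gives
\[
2U(t)\ge U(t-\eta)+U(t+\eta)-K\eta^2\ge\tfrac12c_2\kappa\eta-K\eta^2 .
\]
For a sufficiently small constant $\eta$, we get $U(t)\ge c_3>0$ in both cases. Finally, (\ref{upper}) with $\D$ the identity gives $\theta(\Psi_ty)\le K\eps/c_3^2$. This is (\ref{sweep}).
\end{proof}

\subsection{Doubling and the end of the induction}

Put $\delta=4^{-\ell}\delta_0$. Fix $\nu=\min_{0\le j\le n}\nu(8^{-j}\delta)$, and then $r_0=r_0(\nu)$. We now show the dependence on $r$ by writing $\theta^r$ and $B_0^r$. Applying Lemma \ref{propagate}(ii) $n$ times, followed by Lemma \ref{chow}, we obtain
\[
\sup_{B_0^r(x,\delta_0)}\theta^r\le K\sup_{B_0^r(x,\delta)}\theta^r\qquad(r\le r_0).
\]
Halving $r$ divides $W_{[\alpha]}$ by a factor between $2$ and $4^{|\alpha|}$. Hence $B_0^r(x,\delta)\subset B_0^{r/2}(x,\delta_0)$ and $\theta^r\le4^{3\ell}\theta^{r/2}$. Fix $x$ and put
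\[
\eps_0=\sup_{B_0^{r_0}(x,\delta_0)}\theta^{r_0}.
\]
By iteration, there is an exponent $\gamma>0$, independent of $x$, such that
\begin{equation}\label{doubling}
\sup_{B_0^r(x,\delta_0)}\theta^r\ge(r/r_0)^\gamma\eps_0\qquad(r=2^{-j}r_0,\ j\ge0).
\end{equation}

Thus $\theta$ cannot vanish to high order, and it remains to convert this into a bound at the point $x$. We return to the quantities $\sigma_j^m$ and $\omega_j^m$ of the original fields. They are comparable to those at the fixed scale $r_0$, and they dominate those at every scale. Put $\omega=\omega_k^\ell(x)$. If $\omega=0$, then $\sigma_{k+1}^m(x)\le\sigma_k^m(x)=0$ for all $m$ by $(H_k)$, and there is nothing to prove. Assume that $\omega>0$.

Let $y\in B_0^{r_0}(x,\delta_0/2)$. By $(H_k)$ and (\ref{harnack}), $\omega_k^m(y)$ is comparable to $\omega$ for each $m\ge\ell$. Lemma \ref{propagate}(i), applied at $y$, therefore gives
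\begin{equation}\label{smooth}
\omega_{k+1}^m(y)\le K_m\,\omega\,\eps_0\qquad\text{for every }m .
\end{equation}

For $r\le r_0/2$, each $y\in B_0^r(x,\delta_0)$ is reached from $x$, within $B_0^{r_0}(x,\delta_0/2)$, by the flow $\Phi_t$ of a field $\sum_{|\beta|\le\ell}z_\beta(t)V_{[\beta]}$ with $\int|z|\,dt\le Kr$. Let $\Xi$ be a wedge product of $k+1$ brackets of length at most $3\ell$. Then
\[
\frac d{dt}\Phi_t^*\Xi=\sum_\beta z_\beta\,\Phi_t^*\big(\mathcal L_{V_{[\beta]}}\Xi\big).
\]
Fix an integer $J>\gamma$ and iterate this identity $J$ times. The Lie derivatives that occur are combinations of wedge products of brackets of length at most $\ell_1=(J+3)\ell$. Estimating the remainder by (\ref{smooth}), we find
\[
\sup_{B_0^r(x,\delta_0)}\omega_{k+1}^{3\ell}\le K\big(\omega_{k+1}^{\ell_1}(x)+r^J\omega\,\eps_0\big).
\]
By (\ref{doubling}), the left side is at least $K^{-1}r^\gamma\omega\,\eps_0$ when $r=2^{-j}r_0$. Choosing such an $r$ small, independently of $x$, gives $\omega\,\eps_0\le K\omega_{k+1}^{\ell_1}(x)$. Together with (\ref{smooth}) at $y=x$, this yields
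\[
\omega_{k+1}^m(x)\le K_m\,\omega_{k+1}^{\ell_1}(x)\qquad\text{for all }m\text{ and }x .
\]
This proves $(H_{k+1})$, and with it Proposition \ref{B}.\ \rule{0.5em}{0.5em}

\section{Appendix: three examples}

Let $V_0=\partial_s$ and $V_1=a(s)\partial_y$. The only non-zero brackets are $\pm a^{(k)}(s)\partial_y$, of degree $2k+1$. The operator $P_t$ translates $s$ and convolves in $y$ with a Gaussian of variance $\int_s^{s+t}a^2$. Consider the inequalities
\begin{equation}\label{model}
|a^{(k)}(s')|\le C_k\,t^{-k-1/2}\Big(\int_s^{s+t}a^2\Big)^{1/2},\qquad k\ge0 .
\end{equation}
With $s'=s$ they imply the outer bounds in every $L^p$, and with $s'=s+t$ they imply the inner bounds. Under BFG, the function $a$ solves a linear differential equation with bounded coefficients. So BFG fails if $a$ is flat at a point without vanishing identically.

\subsection{BFG is strictly weaker than UFG}

Add a third coordinate $z$, and let
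\[
a(s,z)=e^{-1/z^2}\exp\big(\sin(1/z)\sin s\big),\qquad a(s,0)=0 .
\]
This function is $C_b^\infty$. We have $\partial_s^ka=p_k(s,\sin(1/z))\,a$, where $p_k(s,\cdot)$ is a polynomial with bounded coefficients and $p_k(0,\cdot)$ is monic of degree $k$. Hence BFG holds with $\ell=1$.

Suppose that $\partial_s^{n+1}a=\sum_{k\le n}u_k\partial_s^ka$ with $u_k$ continuous at the origin. Divide by $a$, and let $z\to0$ with $\sin(1/z)=\lambda$. We get $p_{n+1}(0,\lambda)=\sum_{k\le n}u_k(0)p_k(0,\lambda)$ for all $|\lambda|\le1$, which is impossible. So UFG fails, even locally.

\subsection{Bounds on one side do not suffice}

Let $a(s)=e^{-1/s}$ for $s>0$ and $a(s)=0$ otherwise, so that BFG fails. For $0<s\le1$ we have $|a^{(k)}(s)|\le C_ks^{-2k}a(s)$, while
\[
\Big(\int_s^{s+t}a^2\Big)^{1/2}\ge\sqrt{t/2}\;a(s+t/2)\ge\sqrt{t/2}\;a(s)\exp\min\Big(\frac t{4s^2},\frac1{2s}\Big).
\]
This gives (\ref{model}) with $s'=s$, the other values of $s$ being trivial. So all the outer bounds hold. For the function $a(-s)$, all the inner bounds hold.

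\subsection{The sharp exponents are needed}

Let $a$ be smooth, positive away from $0$, constant for large $|s|$, and equal to $\exp(-\log^2|s|)$ near $0$. Again BFG fails. Near $0$,
\[
|a^{(k)}(s)|\le C_k\big(|s|^{-1}\log(1/|s|)\big)^ka(s),
\]
and the right side increases with $|s|$. In an interval of length $t$ near $0$, the endpoint $b$ farthest from $0$ satisfies $|b|\ge t/2$. Moreover $a\ge a(b)/C$ on an adjacent subinterval of length $t/(C\log(2/t))$. Hence (\ref{model}) holds at both endpoints with an additional factor $(\log(2/t))^{k+1/2}$; for the remaining intervals this is immediate. All the bounds (\ref{KS}) therefore hold up to powers of $\log(2/t)$.

\end{document}
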